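\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The exact separation condition in Favard theory]{The exact separation condition in Favard theory for ordinary and stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


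\begin{abstract}
By Favard's theorem, a linear almost periodic equation with a bounded solution has an almost periodic one, provided that the nontrivial bounded solutions of the homogeneous hull equations are separated from zero. We prove that the conclusion holds for every almost periodic forcing term if and only if each of these solutions stays away from zero on arbitrarily long intervals. Favard's own condition turns out to be necessary in dimension one, but not in dimension two. For linear It\^o equations with random almost periodic forcing, we show that the mean square version of the new condition is again necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about almost periodic differential equations is whether a bounded solution forces an almost periodic one. Consider
\begin{equation}\label{LE}
\dot x=A(t)x+f(t),\qquad x\in\R^d,
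\end{equation}
with $A$ and $f$ almost periodic in the sense of Bohr. Let us say that $A$ has the \emph{Favard property} if, for every almost periodic $f$, equation \eqref{LE} has an almost periodic solution as soon as it has a solution bounded on $\R$. Constant matrices have this property by the theorem of Bohr and Neugebauer \cite{BN}. In 1928 Favard \cite{F} gave a general sufficient condition, in terms of the equations
\begin{equation}\label{LH}
\dot x=\tilde A(t)x,\qquad \tilde A\in H(A),
\end{equation}
where the hull $H(A)$ is the uniform closure of the translates of $A$. His \emph{separation condition} asks that $\inf_{t\in\R}|x(t)|>0$ for every nontrivial bounded solution of every equation \eqref{LH}.

Matrices without the Favard property were found by Zhikov and Levitan \cite{ZL} and by Johnson \cite{J81}. Ortega and Tarallo \cite{OT} explained both examples by one theorem: the property fails if some equation \eqref{LH} has nontrivial bounded solutions and all of them tend to zero as $|t|\to\infty$. If separation is dropped, one still gets solutions with weaker recurrence; see Levitan and Zhikov \cite{LZ}, Caraballo and Cheban \cite{CC}, and especially Campos and Tarallo \cite{CT}, who obtained almost automorphic solutions for a residual set of equations in the hull. The separation condition itself is studied in \cite{T,COT}. These results leave a gap between Favard's hypothesis and that of \cite{OT}, already for $d=1$ (see Remark \ref{nohom}), and we know of no earlier characterization of the Favard property.

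Liu and Wang \cite{LW} carried Favard's theorem over to It\^o equations. We write these in the form
\begin{equation}\label{SLE}
\rmd X=(A(t)X+f(t))\,\rmd t+g_0(t)\,\rmd W_0+\sum_{i=1}^m(B_i(t)X+g_i(t))\,\rmd W_i,
\end{equation}
where $W=(W_0,\dots,W_m)$ is a standard Brownian motion. For deterministic almost periodic coefficients, they proved that an $L^2$-bounded solution yields a solution which is almost periodic in distribution, provided that $\inf_t E|Y(t)|^2>0$ for all nontrivial $L^2$-bounded weak solutions of the equations
\begin{equation}\label{SLH}
\rmd Y=\tilde A(t)Y\,\rmd t+\sum_{i=1}^m\tilde B_i(t)Y\,\rmd W_i,\qquad (\tilde A,\tilde B)\in H(A,B).
\end{equation}
Here $B=(B_1,\dots,B_m)$. Other sufficient conditions, based on stability or dissipativity, are given in \cite{C,CL,FQZ,LLW}. As evidence for the optimality of Favard's condition, Liu and Wang point out that the known counterexamples all violate it.

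The purpose of this paper is to find the condition that is in fact optimal. We say that $A$ satisfies the \emph{weak separation condition} if every nontrivial bounded solution of every equation \eqref{LH} satisfies
\begin{equation}\label{WS}
\lim_{T\to\infty}\ \sup_{s\in\R}\ \inf_{s\le t\le s+T}|x(t)|>0 .
\end{equation}
Thus a bound $|x|\ge\delta>0$ is required only on arbitrarily long intervals, and not on the whole line.

\medskip
\noindent{\bf Theorem A.} {\em For an almost periodic matrix $A$, the following statements are equivalent.
\begin{itemize}
\item[{\rm (i)}] $A$ satisfies the weak separation condition.
\item[{\rm (ii)}] $A$ has the Favard property.
\item[{\rm (iii)}] For all deterministic almost periodic $B_i,f,g_i$, if \eqref{SLE} has an $L^2$-bounded solution, then it has an $L^2$-bounded solution which is almost periodic in distribution.
\end{itemize}}
\medskip

For a fixed pair $(A,B)$ we define weak separation in the same way, using the $L^2$-bounded weak solutions of \eqref{SLH} and putting $(E|Y(t)|^2)^{1/2}$ in place of $|x(t)|$. This is weaker than the hypothesis of \cite{LW}. It is the exact condition when the forcing terms may depend on the past of the noise. The appropriate class is that of $\vartheta$-almost periodic processes, which are almost periodic in mean square up to the Wiener shift (Definition \ref{tap}). It contains all deterministic almost periodic functions.

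\medskip
\noindent{\bf Theorem B.} {\em For almost periodic matrices $A,B_1,\dots,B_m$, the following statements are equivalent.
\begin{itemize}
\item[{\rm (i)}] $(A,B)$ satisfies the weak separation condition.
\item[{\rm (ii)}] For all $\vartheta$-almost periodic $f,g_0,\dots,g_m$, if \eqref{SLE} has an $L^2$-bounded solution, then it has a strong $L^2$-bounded solution which is almost periodic in distribution on the path space.
\item[{\rm (iii)}] For all $\vartheta$-almost periodic $f$, and $g_0=\dots=g_m=0$, if \eqref{SLE} has an $L^2$-bounded solution, then it has a weak solution, not necessarily with finite moments, which is almost periodic in distribution.
\end{itemize}}
\medskip

Theorem A has several consequences. Favard's condition is not necessary: the system associated with $\ddot y=a(t)\dot y$ always has the Favard property, although it may have bounded solutions tending to zero at either end of the line (Proposition \ref{notnec}). Favard's condition is necessary for scalar equations and for Schr\"odinger equations (Corollaries \ref{scalar} and \ref{schr}). For a generic $A$, the Favard property is equivalent to an exponential dichotomy (Corollary \ref{ED}). Moreover, when the property fails, it fails for a generic forcing term among those with a bounded solution (Theorem \ref{necA}).

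Both directions of the proofs start from the fact that bounded solutions are separated from zero over a residual subset of the hull. For ordinary equations this is known from \cite{CT}. For sufficiency, we apply Favard's minimax argument over that subset, and show that any jump of the minimal solution would violate \eqref{WS}. For necessity, we show that a solution violating \eqref{WS} is dominated by an upper semicontinuous function on the hull which vanishes on a residual set. This lets us place infinitely many cut-off copies of the solution in flow boxes, in such a way that each copy is small on all earlier boxes. Any bounded linear combination of the copies is then a bounded solution for an almost periodic forcing term, and there are too many such combinations to be corrected by homogeneous solutions.

Section 2 contains the definitions and some lemmas on flows on compact groups. Sufficiency is proved in Section 3 and necessity in Section 4. Section 5 gives applications. In Section 6 we compare the two separation conditions and say what is left open.

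\section{Preliminary}

\subsection{Almost periodic functions and compact groups}

Throughout, $\Theta$ is a compact metrizable abelian group and $\iota:\R\to\Theta$ is a continuous homomorphism with dense range. We write $\theta\cdot t=\theta+\iota(t)$. The following facts are standard; see \cite{LZ}. For every $\theta$ and every nonempty open $O\subset\Theta$, the set $\{t:\theta\cdot t\in O\}$ is \emph{relatively dense}, that is, it meets every interval of some fixed length. If $\hat F$ is a continuous map from $\Theta$ to a complete metric space, then $\hat F\circ\iota$ is almost periodic. Conversely, every almost periodic $F$ has this form with $\Theta=H(F)$ and $\iota(\tau)=F(\tau+\cdot)$.

In the next lemma the frequencies of $p$ need not be related to $\Theta$. We say that sets $V_n$ \emph{shrink to} $\theta_*$ if every neighbourhood of $\theta_*$ contains all but finitely many of them.

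\begin{lem}\label{sup}
Let $p:\R\to\R$ be almost periodic, and let $V_n^+$ and $V_n^-$ be nonempty open subsets of $\Theta$ shrinking to the same point $\theta_*$. Then
\[
\sup\{p(t):\iota(t)\in V_n^+\}-\sup\{p(t):\iota(t)\in V_n^-\}\to0 .
\]
\end{lem}

\begin{proof}
Let $\hat\Theta$ be the closure of $\{(\iota(t),p(t+\cdot)):t\in\R\}$ in the group $\Theta\times H(p)$. The projection $\pi:\hat\Theta\to\Theta$ is a surjective homomorphism of compact groups. Put $\hat p(\theta,q)=q(0)$ and $\bar p(\theta)=\max_{\pi^{-1}(\theta)}\hat p$. The function $\bar p\circ\pi=\max_{k\in\ker\pi}\hat p(\cdot+k)$ is continuous and $\pi$ is a quotient map, so $\bar p$ is continuous. For a nonempty open set $V$, density gives
\[
\sup\{p(t):\iota(t)\in V\}=\sup_{\pi^{-1}(V)}\hat p=\sup_V\bar p .
\]
Hence both suprema in the statement tend to $\bar p(\theta_*)$.
\end{proof}

\begin{lem}\label{box}
Assume that $\Theta$ is not a single orbit. Let $T>0$ and let $O$ be a neighbourhood of a point $\theta_1$. Then there is a locally compact set $S\subset O$, containing $\theta_1$ and at least one other point, such that $(\sigma,s)\mapsto\sigma\cdot s$ is a homeomorphism of $S\times(-T,T)$ onto an open subset of $\Theta$.
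\end{lem}

\begin{proof}
The map $\iota$ is injective, since otherwise $\iota(\R)$ would be compact and hence equal to $\Theta$. Take a nontrivial character $\gamma$ of $\Theta$. Then $\gamma(\iota(t))=\rme^{\rmi\nu t}$ with $\nu\ne0$. The compact group $\ker\gamma$ contains $\iota(2\pi\mathbb Z/\nu)$, so it is infinite and has no isolated points. Put $\Sigma=\theta_1+\ker\gamma$. The map $(\sigma,s)\mapsto\sigma\cdot s$ from $\Sigma\times\R$ to $\Theta$ is a local homeomorphism, because $s$ is recovered locally from $\gamma(\sigma\cdot s-\theta_1)=\rme^{\rmi\nu s}$. If $\sigma\cdot s=\sigma'\cdot s'$ with $s\neq s'$ in $(-T,T)$, then $\sigma'-\sigma$ lies in the finite set $\{\iota(2\pi k/\nu):k\in\mathbb Z,\ 0<|2\pi k/\nu|<2T\}$, which does not contain $0$. So every sufficiently small open neighbourhood $S$ of $\theta_1$ in $\Sigma$ has the required properties.
\end{proof}

\subsection{Almost null solutions and generic separation}

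\begin{de}
A function $r:\R\to[0,\infty)$ is \emph{almost null} if it is bounded and the set $\{t:r(t)<\epsilon\}$ is relatively dense for every $\epsilon>0$. A vector function $x$ is almost null if $|x|$ is. A process $Y$ is almost null if $\|Y(t)\|_2:=(E|Y(t)|^2)^{1/2}$ is.
\end{de}

A bounded function violates \eqref{WS} exactly when it is almost null. So weak separation means that \emph{no homogeneous hull equation has a nontrivial almost null solution}. In topological dynamics such a solution would be called syndetically proximal to zero \cite{Cl}.

In this subsection $A$ is a continuous $(n\times n)$-matrix function on $\Theta$, and $U(t,\theta)$ is the fundamental matrix of $\dot x=A(\theta\cdot t)x$ with $U(0,\theta)=I$. The following lemma is a variant of the generic separation result of \cite{CT}.

\begin{lem}\label{gen}
Let $K\subset\Theta\times\R^n$ be compact. Assume that its fibres $K_\theta$ are nonempty, convex and symmetric, and that $U(t,\theta)K_\theta=K_{\theta\cdot t}$. Then there is an invariant residual set $G\subset\Theta$ such that
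\[
\inf_{t\in\R}|U(t,\theta)x|>0\qquad\text{for all }\theta\in G\text{ and }0\ne x\in\spn K_\theta .
\]
\end{lem}

\begin{proof}
The set of $\theta$ with the stated property is invariant, so it suffices to show that it is residual. The functions $\theta\mapsto{\rm dist}(q,K_\theta)$, $q\in\mathbb Q^n$, are lower semicontinuous, so their common points of continuity form a residual set. Let $\theta$ be such a point. Since the distance is $1$-Lipschitz in $q$, continuity at $\theta$ holds for all $q\in\R^n$.

Let $e_1,\dots,e_k\in K_\theta$ be a basis of $\spn K_\theta$. There are $c>0$ and a neighbourhood $O$ of $\theta$ such that, for $\theta'\in O$, the set $K_{\theta'}$ contains vectors $e_j'$ close to $e_j$ with
\[
\Big|\sum a_je_j'\Big|\ge c\sum|a_j|\qquad\text{for all }a\in\R^k .
\]
If $\theta'=\theta\cdot t\in O$, then $\spn K_{\theta'}$ has dimension $k$, so the $e'_j$ form a basis of it. By convexity and symmetry, $K_{\theta\cdot t}$ then contains the closed ball of radius $c$ of its span.

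Let $0\ne x\in\spn K_\theta$. After scaling we may assume that $x\notin K_\theta$. Then $U(t,\theta)x\notin K_{\theta\cdot t}$, so $|U(t,\theta)x|>c$ whenever $\theta\cdot t\in O$. These times are relatively dense and $A$ is bounded, so the infimum over $\R$ is positive.
\end{proof}

\begin{lem}\label{major}
Let $x$ be an almost null solution of $\dot x=A(\theta_*\cdot t)x$. Then there is an upper semicontinuous function $M:\Theta\to[0,\infty)$ which vanishes on an invariant residual set and satisfies $|x(t)|\le M(\theta_*\cdot t)$ for all $t$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the closure of $\{(\theta_*\cdot t,x(t)):t\in\R\}$. It is compact and projects onto $\Theta$. So $M(\theta)=\max\{|z|:(\theta,z)\in\Lambda\}$ is upper semicontinuous, and it dominates $x$. For $(\theta,z)\in\Lambda$, the solution $U(\cdot,\theta)z$ is a locally uniform limit of translates of $x$, so it is almost null too. Apply Lemma \ref{gen} to
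\[
K=\{(\theta,z):\ \sup\nolimits_t|U(t,\theta)z|\le\sup\nolimits_t|x(t)|\}\supset\Lambda .
\]
It gives $M=0$ on $G$.
\end{proof}

\subsection{Stochastic equations and almost periodicity in distribution}

Let $(\Omega,\cF,P)$ be the canonical space of a two-sided Brownian motion $W=(W_0,\dots,W_m)$ with $W(0)=0$. Let $\cF_{s,t}$ be the completed $\sigma$-algebra generated by the increments of $W$ on $[s,t]$, and put $\cF_t=\bigvee_{s\le t}\cF_{s,t}$. The shifts $\vartheta_t\omega=\omega(t+\cdot)-\omega(t)$ induce a strongly continuous unitary group on $L^2(P)$. We write $\cH=L^2(\Omega,\cF_0,P;\R^d)$.

\begin{de}[cf.\ \cite{R,ZZ}]\label{tap}
A process $f$ is \emph{$\vartheta$-almost periodic} if $f(t)=\hat f(t)\circ\vartheta_t$ for an almost periodic function $\hat f:\R\to\cH$.
\end{de}

Such a process is adapted and continuous in mean square, and we use a predictable version of it. Typical examples are finite sums $\sum a_j(t)\,\xi_j\circ\vartheta_t$, with $a_j$ almost periodic and $\xi_j\in\cH$.

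A \emph{(weak) solution} of \eqref{SLE} is a continuous adapted process $X$ on some filtered space $(\mathcal G_t)_{t\in\R}$ which satisfies the equation on every bounded interval. Here the space carries a Brownian motion $W$ such that $W(t)-W(s)$ is $\mathcal G_t$-measurable and independent of $\mathcal G_s$ for $s\le t$, and the forcing terms are evaluated on this $W$. We call a solution \emph{strong} if it is defined on $\Omega$ and adapted to $(\cF_t)$. It is \emph{$L^2$-bounded} if $\|X\|_\infty:=\sup_t\|X(t)\|_2<\infty$. We identify processes that are versions of each other.

For a random vector $\xi$, let $\cL(\xi)$ be its law and put $\|\xi\|_0=E\min\{1,|\xi|\}\le\|\xi\|_2$. Let $\rho(\mu,\nu)$ be the infimum of $\|\xi-\xi'\|_0$ over all couplings of $\mu$ and $\nu$. This is a complete metric for weak convergence. A process $X$ is \emph{almost periodic in distribution} if $t\mapsto\cL(X(t))$ is almost periodic. The laws $\cL(X(t))$ are then tight, and the notion does not depend on the choice of the complete metric. We say that $X$ is \emph{almost periodic in distribution on the path space} if $t\mapsto\cL(X(t+\cdot))$ is almost periodic with values in the probability measures on $C(\R,\R^d)$.

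For a map $v$ from $\Theta$, or from an invariant subset of it, to $\cH$, we write
\[
v^\theta(t)=v(\theta\cdot t)\circ\vartheta_t .
\]
Given continuous maps $A,B_i:\Theta\to\R^{d\times d}$ and $f,g_i:\Theta\to\cH$, with $B_0=0$, consider
\begin{equation}\tag{$E_\theta$}
\rmd X=(A(\theta\cdot t)X+f^\theta(t))\,\rmd t+\sum_{i=0}^m(B_i(\theta\cdot t)X+g_i^\theta(t))\,\rmd W_i .
\end{equation}
Let $(E^h_\theta)$ be the same equation with $f=g_i=0$. If $\Theta$ is the joint hull of the coefficients, then \eqref{SLE} is $(E_0)$, and the equations $(E_\theta^h)$ are the equations \eqref{SLH}. We use three standard facts about linear equations; see e.g.\ \cite[Chapter 1]{YZ}.

\begin{itemize}
\item[(F1)] An adapted process solves $(E_\theta)$ if and only if
\[
X(t)=\Phi_\theta(t,s)X(s)+R_\theta(t,s)\qquad\text{for all } s\le t .
\]
Here $R_\theta(\cdot,s)$ is the solution vanishing at time $s$, and $\Phi_\theta$ is the fundamental matrix of $(E^h_\theta)$. The matrix $\Phi_\theta(t,s)$ is almost surely invertible and has finite moments. It depends only on the increments of $W_1,\dots,W_m$ on $[s,t]$, and its mean is $U(t-s,\theta\cdot s)$.
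\item[(F2)] Regard the solution of $(E_\theta)$ on $[s,t]$ with initial value $\xi\in L^2(\cF_s)$ as an element of $L^2(P;C([s,t],\R^d))$. It is Lipschitz in $\xi$ and in $f,g_i\in C(\Theta,\cH)$. It is continuous in $\theta$, uniformly for $\xi$ in bounded sets. This follows from the Doob and Gronwall inequalities.
\item[(F3)] If $X$ is a strong solution of $(E_\theta)$, then $X(\tau+\cdot)\circ\vartheta_{-\tau}$ is a strong solution of $(E_{\theta\cdot\tau})$. Likewise $\Phi_{\theta\cdot\tau}(t,s)\circ\vartheta_\tau=\Phi_\theta(t+\tau,s+\tau)$.
\end{itemize}

\section{Sufficiency of weak separation}

In this section we assume that $(E_0)$ has an $L^2$-bounded weak solution. The first three results require no separation.

\begin{lem}\label{limit}
Let $\theta_n\to\theta$, and let $X_n$ be strong solutions of $(E_{\theta_n})$ with $\limsup\|X_n\|_\infty\le r<\infty$. Then a subsequence converges weakly in $L^2(P)$, at each time, to a strong solution $X$ of $(E_\theta)$ with $\|X\|_\infty\le r$.
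\end{lem}

\begin{proof}
Choose a subsequence such that $X_n(-k)$ converges weakly to some $\xi_k\in L^2(\cF_{-k})$ for every $k\in\N$. The solution of $(E_\theta)$ at a time $t\ge-k$ is a continuous affine function of its value at $-k$, hence a weakly continuous one. By (F2), $X_n(t)$ therefore converges weakly to the value at $t$ of the solution of $(E_\theta)$ starting from $\xi_k$. In particular these solutions are consistent as $k$ varies, and they define $X$. The bound follows from the weak lower semicontinuity of the norm.
\end{proof}

\begin{lem}\label{gens}
There is an invariant residual set $G\subset\Theta$ such that, for $\theta\in G$, every nontrivial strong $L^2$-bounded solution $Y$ of $(E_\theta^h)$ satisfies $\inf_t\|Y(t)\|_2>0$.
\end{lem}

\begin{proof}
For such a solution and any $\theta$, (F1) gives
\[
EY(t)=U(t,\theta)EY(0),\qquad E[Y(t)\mid\cF_{s,t}]=\Phi_\theta(t,s)EY(s).
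\]
Letting $s\to-\infty$, we see that $EY(0)=0$ implies $Y=0$. Let $K_\theta$ be the set of the vectors $EY(0)$, where $Y$ is a strong solution of $(E^h_\theta)$ with $\|Y\|_\infty\le1$. By Lemma \ref{limit} and (F3), these sets satisfy the hypotheses of Lemma \ref{gen}. Since $\|Y(t)\|_2\ge|EY(t)|$, that lemma gives the result.
\end{proof}

\begin{prop}\label{section}
There is a bounded map $u:G\to\cH$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] For $\theta\in G$, the process $u^\theta$ is a strong solution of $(E_\theta)$.
\item[{\rm (ii)}] Let $\theta_n,\theta_n'\in G$ converge to the same point $\theta\in\Theta$, and put $D_n=u^{\theta_n}-u^{\theta'_n}$. Then $r(t):=\limsup_n\|D_n(t)\|_2$ is almost null, and for all $s<t$
\begin{equation}\label{Dn}
D_n-\Phi_\theta(\cdot,s)D_n(s)\to0\quad\text{in }L^2(P;C([s,t],\R^d)).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
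Let $X$ be an $L^2$-bounded weak solution of $(E_0)$. The increments of $W$ after time $t$ are independent of $\mathcal G_t$, so $E[X(t)\mid W]$ is $\cF_t$-measurable. Conditioning (F1) on $W$ shows that this process is a strong $L^2$-bounded solution.

Let $\lambda<\infty$ be the infimum of $\|X\|_\infty$ over all strong solutions of all the equations $(E_\theta)$. Every orbit is dense, so by (F3) and Lemma \ref{limit} each $(E_\theta)$ has a strong solution of norm $\lambda$. If $X,X'$ are two such solutions, then
\[
\|\tfrac12(X(t)+X'(t))\|_2^2\le\lambda^2-\|\tfrac12(X(t)-X'(t))\|_2^2 .
\]
The definition of $\lambda$ forces $\inf_t\|X(t)-X'(t)\|_2=0$. For $\theta\in G$ this means $X=X'$, and we let $u(\theta)$ be the value of this unique solution at time $0$. Uniqueness and (F3) give (i). Uniqueness and Lemma \ref{limit} show that $u$ is weakly continuous on $G$. Also $\sup_G\|u\|_2=\lambda$.

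Let $\epsilon>0$, and choose $\sigma_1\in G$ with $\|u(\sigma_1)\|_2^2>\lambda^2-\epsilon^2$. By weak continuity, $\sigma_1$ has an open neighbourhood $O\subset\Theta$ such that $\langle u(\sigma),u(\sigma_1)\rangle>\lambda^2-\epsilon^2$ for $\sigma\in O\cap G$. For these $\sigma$ we get $\|u(\sigma)-u(\sigma_1)\|_2^2\le2\epsilon^2$. If $\theta\cdot t\in O$, then $\theta_n\cdot t$ and $\theta_n'\cdot t$ lie in $O\cap G$ for large $n$, and so $r(t)\le2\sqrt2\,\epsilon$. These times are relatively dense, hence $r$ is almost null. Finally, \eqref{Dn} follows from (F1) and (F2).
\end{proof}

We can now prove the implication (i)$\Rightarrow$(ii) of Theorem B. Passing from convergence in law of pairs to convergence in probability is a device of Gy\"ongy and Krylov \cite{GK}.

\begin{thm}\label{sufB}
If $(A,B)$ satisfies the weak separation condition, then $(E_0)$ has a strong $L^2$-bounded solution which is almost periodic in distribution on the path space.
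\end{thm}

\begin{proof}
Let $\theta$, $D_n$ and $r$ be as in Proposition \ref{section}. For each $k$ the variables $D_n(-k)$ are bounded in $L^2$, so \eqref{Dn} shows that $(D_n)$ is tight in $C(\R,\R^d)$. Consider any subsequential limit in law of the triples
\[
\big(D_n,\ W,\ (\Phi_\theta(\cdot,-k))_{k\in\N}\big),
\]
and call its first component $Y$. The law of the last two components does not depend on $n$, so in the limit the third is the same function of the second. By \eqref{Dn}, $Y(t)=\Phi_\theta(t,-k)Y(-k)$ for $t\ge-k$. For each $s$, the increments of $W$ after $s$ are independent of the pair formed by $D_n|_{(-\infty,s]}$ and the increments of $W$ before $s$. This independence passes to the limit. So $Y$ is a weak solution of $(E^h_\theta)$, for the filtration generated by $Y$ and the increments of $W$.

By Fatou's lemma $\|Y(t)\|_2\le r(t)$, so $Y$ is almost null. By hypothesis $Y=0$. Hence $D_n\to0$ in probability in $C(\R,\R^d)$.

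Since $\Theta$ is compact, we have shown that $\theta\mapsto u^\theta$ is uniformly continuous from $G$ to the complete metric space $L^0(P;C(\R,\R^d))$. Let $\theta\mapsto X_\theta$ be its continuous extension to $\Theta$. For a sequence bounded in $L^2$, a limit in probability is also a weak limit. So by Lemma \ref{limit}, $X_\theta$ is a strong $L^2$-bounded solution of $(E_\theta)$. The identity $X_\theta(\tau+\cdot)=X_{\theta\cdot\tau}\circ\vartheta_\tau$ holds on $G$, hence on $\Theta$. Therefore $\cL(X_0(\tau+\cdot))=\cL(X_{\iota(\tau)})$, which is almost periodic in $\tau$.
\end{proof}

The next result is the implication (i)$\Rightarrow$(iii) of Theorem A.

\begin{thm}\label{sufA}
Assume that $f$ and the $g_i$ are deterministic and that $A$ satisfies the weak separation condition. Then $u$ extends to a continuous map $\Theta\to\cH$, and $u^0$ is a strong $L^2$-bounded solution of $(E_0)$ which is almost periodic in distribution.
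\end{thm}

\begin{proof}
\emph{Step 1. The mean.} Take expectations in \eqref{Dn}. Every subsequence of $(ED_n)$ then has a further subsequence converging pointwise to a solution $x$ of $\dot x=A(\theta\cdot t)x$ with $|x|\le r$. By hypothesis $x=0$. So $Eu$ is uniformly continuous on $G$, and it extends to a continuous map $\bar u:\Theta\to\R^d$.

\emph{Step 2. Continuous approximations.} For $T\ge0$ put
\[
u_T(\theta)=\Phi_\theta(0,-T)\,\bar u(\theta\cdot(-T))+R_\theta(0,-T).
\]
By (F2), $u_T:\Theta\to\cH$ is continuous. Since the forcing is deterministic, $R_\theta(0,-T)$ is $\cF_{-T,0}$-measurable. So for $\theta\in G$, (F1) gives $u_T(\theta)=E[u(\theta)\mid\cF_{-T,0}]$ and
\begin{equation}\label{incr}
u_{T+S}(\theta)-u_T(\theta)=\Phi_\theta(0,-T)\big[(u_S-\bar u)(\theta\cdot(-T))\circ\vartheta_{-T}\big].
\end{equation}
By continuity, for every $\theta\in\Theta$ the identity \eqref{incr} holds and $(u_T(\theta))_{T\ge0}$ is a martingale with mean $\bar u(\theta)$ and $L^2$ norms at most $\lambda$. Let $u_\infty(\theta)$ be its limit. Then $u_\infty=u$ on $G$.

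Let $C_T(\theta)$ be the covariance matrix of $u_T(\theta)$, for $0\le T\le\infty$. It is nondecreasing in $T$, bounded by $\lambda^2I$, and continuous in $\theta$ when $T<\infty$. Moreover
\[
\|u_\infty-u_T\|_2^2=\tr(C_\infty-C_T).
\]
Define an order preserving semigroup on symmetric matrix functions by
\[
(\Psi_TC)(\theta)=E\big[\Phi_\theta(0,-T)\,C(\theta\cdot(-T))\,\Phi_\theta(0,-T)^\top\big].
\]
Taking covariances in \eqref{incr} and letting $S\to\infty$, we obtain
\begin{equation}\label{cov}
C_\infty-C_T=\Psi_TC_\infty .
\end{equation}

\emph{Step 3. Uniform convergence.} Since $\Phi_\theta$ is invertible, \eqref{cov} gives $\rank C_\infty(\theta)\ge\rank C_\infty(\theta\cdot(-T))$. Let $k$ be the maximal rank of $C_\infty$. The sets $\{\rank C_T=k\}$, $T<\infty$, are open and increase with $T$. Their union is $\{\rank C_\infty=k\}$. This set is nonempty, open and forward invariant, and every backward orbit meets it. So it equals $\Theta$.

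By compactness there is $T>0$ such that $\rank C_T=k$ everywhere. Then $C_T$ and $C_\infty$ have the same range, and the nonzero eigenvalues of $C_T$ are bounded below on $\Theta$. Hence $C_T\ge\delta C_\infty$ for some $\delta\in(0,1)$. By \eqref{cov}, $\Psi_TC_\infty\le(1-\delta)C_\infty$, and so
\[
C_\infty-C_{nT}=\Psi_T^nC_\infty\le(1-\delta)^nC_\infty .
\]
Thus $u_{nT}\to u_\infty$ uniformly, and $u_\infty$ is a continuous extension of $u$. By Lemma \ref{limit}, $u_\infty^0$ solves $(E_0)$. Its law at time $t$ is $\cL(u_\infty(\iota(t)))$, which is almost periodic.
\end{proof}

\section{Necessity of weak separation}

In this section weak separation fails. We treat two cases together.
\begin{itemize}
\item In the \emph{stochastic case}, $\Theta=H(A,B)$ and $Y$ is a nontrivial almost null weak solution of $(E^h_{\theta_*})$.
\item In the \emph{deterministic case}, $B=0$, $\Theta=H(A)$, and $Y$ is a nontrivial almost null solution of $\dot x=A(\theta_*\cdot t)x$.
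\end{itemize}
We normalize $\|Y\|_\infty\le1$. Since the fundamental matrix is invertible, $\|Y(0)\|_2>0$. We denote the norm of a real sequence $c=(c_n)_{n\ge1}\in\ell^\infty$ by $\|c\|$.

Cutting off a bounded solution slowly inside a flow box is a familiar way to produce one approximate solution; see \cite{ChL}. Cross-sections given by characters also appear in \cite{OT}. The point of the next proposition is that infinitely many such pieces, all of the same size, can be added up.

\begin{prop}\label{constr}
There are nonempty open sets $V_n^\pm$ shrinking to $\theta_*$, elements $\eta_n\in\cH$, and, for each $c\in\ell^\infty$, maps $f_c,u_c:\Theta\to\cH$ depending linearly on $c$, with the following properties.
\begin{itemize}
\item[{\rm (i)}] The map $f_c$ is continuous and $\sup_\Theta\|u_c\|_2\le3\|c\|$. For every $\theta$, the process $u_c^\theta$ is a strong solution of $(E_\theta)$ with $f=f_c$ and $g_i=0$.
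\item[{\rm (ii)}] $\|u_c-c_n\eta_n\|_2\le2^{2-n}\|c\|$ on $V_n^+$, and $\|u_c\|_2\le2^{2-n}\|c\|$ on $V_n^-$.
\item[{\rm (iii)}] In the deterministic case, $f_c$ and $u_c$ are deterministic and $\eta_n=Y(0)$. In the stochastic case, $|\eta_n|$ has the law of $|Y(0)|$, and $\eta_n$ changes sign when $W_0$ is replaced by $-W_0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. A majorant.} By It\^o's formula, $Q(t)=E[Y(t)Y(t)^\top]$ solves the linear equation
\[
\dot Q=AQ+QA^\top+\sum_iB_iQB_i^\top ,
\]
with coefficients evaluated at $\theta_*\cdot t$. The norm of $Q(t)$ is comparable to $\tr Q(t)=\|Y(t)\|_2^2$, so $Q$ is almost null. Apply Lemma \ref{major} to $Q$ and take a multiple of the square root of the resulting function. We obtain an upper semicontinuous function $M$, vanishing on an invariant residual set $G$, such that
\[
\|Y(t)\|_2\le M(\theta_*\cdot t)\qquad\text{for all }t .
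\]
Put $\epsilon_n=2^{-n}\|Y(0)\|_2$ and $T_n=2^n$. Then $M(\theta_*)>\epsilon_n$ for all $n\ge1$. In particular $\theta_*\notin G$, so $\Theta$ is not a single orbit.

\emph{Step 2. Copies of $Y$.} In the deterministic case put $\xi_n=Y(-T_n)$. In the stochastic case let $N=W_0(0)-W_0(-1)$, choose a Borel function $h_n$ such that $h_n(|N|)$ has the law of $Y(-T_n)$, and put $\xi_n={\rm sgn}(N)\,h_n(|N|)\in\cH$. For $\sigma\in\Theta$ and $|s|\le T_n$ define
\[
y_n(\sigma,s)=\big[\Phi_\sigma(s,-T_n)(\xi_n\circ\vartheta_{-T_n})\big]\circ\vartheta_{-s}\in\cH .
\]
The map $y_n$ is continuous by (F2). By (F1), $|y_n(\theta_*,s)|$ has the law of $|Y(s)|$. Hence
\begin{equation}\label{dom}
\|y_n(\theta_*,s)\|_2\le\min\{1,M(\theta_*\cdot s)\},
\end{equation}
and $\eta_n:=y_n(\theta_*,0)$ has the properties stated in (iii).

\emph{Step 3. The boxes.} We construct by induction compact sets $\Gamma_n\subset\{M<\epsilon_n\}$. Suppose that $\Gamma_1,\dots,\Gamma_{n-1}$ have been chosen. None of them contains $\theta_*$. For $k<n$, the set
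\[
\{(\sigma,s)\in\Theta\times[-T_n,T_n]:\ \sigma\cdot s\in\Gamma_k,\ \|y_n(\sigma,s)\|_2\ge\epsilon_k\}
\]
is compact, and by \eqref{dom} it contains no point with $\sigma=\theta_*$. So $\theta_*$ has an open neighbourhood $O_n$, of diameter less than $1/n$ and disjoint from $\Gamma_1,\dots,\Gamma_{n-1}$, such that for $\sigma\in O_n$ and $|s|\le T_n$
\begin{align}
&\|y_n(\sigma,s)-y_n(\theta_*,s)\|_2\le\epsilon_n,\label{close}\\
&\|y_n(\sigma,s)\|_2<\epsilon_k\qquad\text{if $k<n$ and }\sigma\cdot s\in\Gamma_k.\label{small}
\end{align}
Pick $\theta_n\in O_n\cap G$. The orbit of $\theta_n$ lies in the open set $\{M<\epsilon_n\}$. So Lemma \ref{box}, applied at $\theta_n$ with $T=T_n$, gives a set $S_n\subset O_n$ which can be taken so small that
\[
\Gamma_n:=\overline{S_n}\cdot[-T_n,T_n]\subset\{M<\epsilon_n\}.
\]
This completes the induction.

\emph{Step 4. The pieces.} Choose $\theta_n'\in S_n\setminus\{\theta_n\}$ and a continuous function $\phi_n:S_n\to[0,1]$ with compact support such that $\phi_n(\theta_n)=1$ and $\phi_n(\theta'_n)=0$. Fix a smooth function $\chi:(-1,1)\to[0,1]$ with compact support and $\chi(0)=1$, and put $\chi_n(s)=\chi(s/T_n)$. For $\sigma\in S_n$ and $|s|<T_n$ set
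\begin{equation}\label{vw}
v_n(\sigma\cdot s)=\phi_n(\sigma)\chi_n(s)y_n(\sigma,s),\qquad
w_n(\sigma\cdot s)=\phi_n(\sigma)\chi_n'(s)y_n(\sigma,s),
\end{equation}
and let $v_n=w_n=0$ elsewhere. These maps are continuous on $\Theta$ and vanish outside $\Gamma_n$. By \eqref{dom} and \eqref{close},
\[
\|v_n\|_2\le2,\qquad \|w_n\|_2\le2^{1-n}\max|\chi'| .
\]

Fix $\theta$. The intervals $(\tau-T_n,\tau+T_n)$ with $\theta\cdot\tau\in S_n$ are pairwise disjoint, and $v_n^\theta$ and $w_n^\theta$ vanish outside them. On such an interval, (F3) gives
\[
v_n^\theta(t)=\phi_n(\theta\cdot\tau)\,\chi_n(t-\tau)\,\Phi_\theta(t,\tau-T_n)(\xi_n\circ\vartheta_{\tau-T_n}).
\]
By the product rule, $v_n^\theta$ is a strong solution of $(E_\theta)$ with $f=w_n$ and $g_i=0$.

\emph{Step 5. Summation.} Let $\theta\in\Gamma_n$, and let $n=k_0<k_1<\cdots$ be the indices $k\ge n$ for which $\theta\in\Gamma_k$. By \eqref{small}, $\|v_{k_{j+1}}(\theta)\|_2\le\epsilon_{k_j}$. Therefore
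\begin{equation}\label{tail}
\sum_{k>n}\|v_k(\theta)\|_2\le\sum_{k\ge n}\epsilon_k=2\epsilon_n\qquad\text{for }\theta\in\Gamma_n .
\end{equation}
Applying this to the first box that contains a given point, we get $\sum_k\|v_k\|_2\le3$ on $\Theta$. Put
\[
u_c=\sum_nc_nv_n,\qquad f_c=\sum_nc_nw_n .
\]
The first series converges at every point and the second converges uniformly. So (i) follows from Step 4 and (F2).

We have $\|v_n(\theta_n)-\eta_n\|_2\le\epsilon_n$ and $v_n(\theta'_n)=0$. Choose open neighbourhoods $V_n^+$ of $\theta_n$ and $V_n^-$ of $\theta_n'$, both contained in $O_n\cap\Gamma_n$, such that $\|v_n-\eta_n\|_2<2\epsilon_n$ on $V_n^+$ and $\|v_n\|_2<2\epsilon_n$ on $V_n^-$. The maps $v_1,\dots,v_{n-1}$ vanish on $O_n$. Together with \eqref{tail}, this gives (ii).
\end{proof}

We first draw the conclusion for ordinary equations. Let $\mathcal R_b$ be the space of the functions $f=\hat f\circ\iota$, with $\hat f\in C(H(A),\R^d)$, for which \eqref{LE} has a bounded solution. The frequencies of these functions lie in the frequency module of $A$. Let $\mathcal R_{ap}\subset\mathcal R_b$ consist of those $f$ for which there is an almost periodic solution, with arbitrary frequencies. We give $\mathcal R_b$ the norm $\|f\|_\infty+\inf\|x\|_\infty$, where the infimum is over the bounded solutions.

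\begin{thm}\label{necA}
If $A$ does not satisfy the weak separation condition, then $\mathcal R_{ap}$ has infinite codimension and is of first category in the Banach space $\mathcal R_b$. In particular, $A$ does not have the Favard property.
\end{thm}

\begin{proof}
We use the deterministic case of Proposition \ref{constr}. It gives $f_c\circ\iota\in\mathcal R_b$ for all $c\in\ell^\infty$. If $u_c\circ\iota$ is almost periodic, then property (ii) and Lemma \ref{sup}, applied to $p=|u_c\circ\iota|$, show that $c_n\to0$.

Let $\mathcal C=\{c\in\ell^\infty:f_c\circ\iota\in\mathcal R_{ap}\}$. Take $d+1$ elements $c^j$ of $\mathcal C$, with corresponding almost periodic solutions $x_j$. The functions $u_{c^j}\circ\iota-x_j$ solve $\dot x=A(t)x$, so some nontrivial linear combination of them vanishes. Let $c$ be the same combination of the $c^j$. Then $u_c\circ\iota$ is almost periodic, so $c$ is a null sequence.

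Thus $\mathcal C$ has dimension at most $d$ modulo null sequences, and hence has infinite codimension in $\ell^\infty$. The map $c\mapsto f_c\circ\iota$ embeds $\ell^\infty/\mathcal C$ in $\mathcal R_b/\mathcal R_{ap}$, which proves the first assertion.

The pairs $(f,x)$, with $f\in\mathcal R_b$ and $x$ a bounded solution, form a Banach space under $\|f\|_\infty+\|x\|_\infty$. The space $\mathcal R_b$ is its quotient by the pairs with $f=0$, and $\mathcal R_{ap}$ is the image of the closed subspace on which $x$ is almost periodic. This image is a proper subspace, so it is of first category by the open mapping theorem.
\end{proof}

In the stochastic case we cannot count dimensions. Weak solutions live on different spaces, and almost periodicity in distribution is not preserved by sums. The next lemma replaces finite dimensionality by separability.

Put $\Phi(t)=\Phi_0(t,0)$ for $t\ge0$ and $\Phi(t)=\Phi_0(0,t)^{-1}$ for $t<0$. Let $\Omega'=\Omega\times[0,1]$, with the product measure $P'$. Let $\mathcal M$ be the set of random vectors $\zeta$ on $\Omega'$ for which the family $\{\Phi(t)\zeta:t\in\R\}$ is tight.

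\begin{lem}\label{separable}
The set $\mathcal M$ is separable for the metric
\[
\Delta(\zeta,\zeta')=\sup_{t\in\R}\|\Phi(t)(\zeta-\zeta')\|_0 .
\]
\end{lem}

\begin{proof}
The space $L^0(P')$ is separable for convergence in probability. So there is a sequence $(\zeta_j)$ in $\mathcal M$ such that every $\zeta\in\mathcal M$ is an almost sure limit of terms of this sequence. Linear subspaces of $\R^d$ are closed, so $\zeta\in\spn\{\zeta_j:j\ge1\}$ almost surely. Hence the events $F_k=\{\zeta\in\spn(\zeta_1,\dots,\zeta_k)\}$ satisfy
\[
\Delta(\zeta,1_{F_k}\zeta)\le1-P'(F_k)\to0 .
\]
Using the Moore--Penrose inverse, we can write $1_{F_k}\zeta=\sum_{j\le k}a_j\zeta_j$ with real random variables $a_j$. For any real random variable $a$ and any $R>0$,
\[
\Delta(a\zeta_j,0)\le\|Ra\|_0+\sup_tP'(|\Phi(t)\zeta_j|>R).
\]
So the map $(a_j)\mapsto\sum_{j\le k}a_j\zeta_j$ is continuous from $L^0(P')^k$ to the metric $\Delta$, and its range is separable. The set $\mathcal M$ lies in the closure of the union of these ranges.
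\end{proof}

\begin{lem}\label{sym}
Let $Z,\eta$ be random vectors with $E|\eta|<\infty$ and $\cL(Z,\eta)=\cL(Z,-\eta)$. If $\cL(Z+\eta)=\cL(Z)$, then $\eta=0$ almost surely.
\end{lem}

\begin{proof}
Let $\psi(x)=(1+|x|^2)^{1/2}$ and $\psi_R=\min\{\psi,R\}$. The variable $\psi_R(Z+\eta)+\psi_R(Z-\eta)-2\psi_R(Z)$ has mean zero, and its modulus is at most $2|\eta|$. Letting $R\to\infty$ gives
\[
E[\psi(Z+\eta)+\psi(Z-\eta)-2\psi(Z)]=0 .
\]
Since $\psi$ is strictly convex, $\eta=0$.
\end{proof}

\begin{thm}\label{necB}
Assume that $(A,B)$ does not satisfy the weak separation condition, and let $f_c$ be given by the stochastic case of Proposition \ref{constr}. For all but countably many $c\in\{0,1\}^\N$, equation \eqref{SLE} with $f=f_c^0$ and $g_i=0$ has a strong $L^2$-bounded solution, but no weak solution which is almost periodic in distribution.
\end{thm}

\begin{proof}
The process $u_c^0$ is a strong $L^2$-bounded solution for every $c$. Suppose that, for each $c$ in an uncountable set $\mathcal C\subset\{0,1\}^\N$, there is a weak solution $X_c$ which is almost periodic in distribution. Then $Z_c=X_c-u_c^0$ is a weak solution of $(E^h_0)$, and the laws of the $Z_c(t)$, $t\in\R$, are tight.

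Fix $s$. By (F1), $Z_c|_{[s,\infty)}$ is a function of $Z_c(s)$ and of the increments of $W_1,\dots,W_m$ after $s$. These are jointly independent of the increments of $W_0$ after $s$. Letting $s\to-\infty$, we find that
\begin{equation}\label{indep}
W_0\ \text{ is independent of }\ (Z_c,W_1,\dots,W_m).
\end{equation}

From now on only the joint law of $Z_c$ and $W$ matters. By the transfer theorem \cite[Theorem 6.10]{K}, there is $\zeta_c$ on $\Omega'$ such that $(\zeta_c,W)$ has the law of $(Z_c(0),W)$. So we may assume that all the processes are defined on $\Omega'$, with $Z_c(t)=\Phi(t)\zeta_c$ and $\zeta_c\in\mathcal M$. By Lemma \ref{separable} and the Lindel\"of property, there is $b\in\mathcal C$ such that for every $\delta>0$ uncountably many $c\in\mathcal C$ satisfy $\Delta(\zeta_c,\zeta_b)<\delta$.

We claim that
\[
\kappa:=\inf_{n\ge1,\ t\in\R}\rho\big(\cL(Z_b(t)+\eta_n\circ\vartheta_t),\,\cL(Z_b(t))\big)>0 .
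\]
The pairs $(Z_b(t),\eta_n\circ\vartheta_t)$ form a tight family. By \eqref{indep} and Proposition \ref{constr}(iii), the law of each pair is invariant under a change of sign of the second component, and the modulus of that component has the law of $|Y(0)|$. Both properties pass to limits in law. If $\kappa$ were zero, some limit would contradict Lemma \ref{sym}. This proves the claim.

Only countably many sequences agree with $b$ from some index on. So we can choose $c\in\mathcal C$ with $\Delta(\zeta_c,\zeta_b)<\kappa/3$ and $c_n\ne b_n$ for infinitely many $n$. The function
\[
p(t)=\rho\big(\cL(X_c(t)),\cL(X_b(t))\big)
\]
is almost periodic. If $\iota(t)\in V_n^-$, then Proposition \ref{constr}(ii) gives
\[
p(t)\le\kappa/3+2^{3-n}.
\]
If $\iota(t)\in V_n^+$, it gives
\begin{align*}
\|X_c(t)-Z_b(t)-c_n\,\eta_n\circ\vartheta_t\|_0&\le\kappa/3+2^{2-n},\\
\|X_b(t)-Z_b(t)-b_n\,\eta_n\circ\vartheta_t\|_0&\le2^{2-n}.
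\end{align*}
Hence $p(t)\ge2\kappa/3-2^{3-n}$ whenever $\iota(t)\in V_n^+$ and $c_n\ne b_n$. This contradicts Lemma \ref{sup}.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
In Theorem A, (i)$\Rightarrow$(iii) is Theorem \ref{sufA} and (ii)$\Rightarrow$(i) is Theorem \ref{necA}. For (iii)$\Rightarrow$(ii), take $B_i=0$ and $g_i=0$, and let $X$ be the solution provided by (iii). The mean is weakly continuous on sets of laws with bounded second moments, so $EX$ is an almost periodic solution of \eqref{LE}. In Theorem B, (i)$\Rightarrow$(ii) is Theorem \ref{sufB}, (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is Theorem \ref{necB}.
\end{proof}

\section{Applications}

We first show that weak separation is strictly weaker than Favard's condition.

\begin{prop}\label{notnec}
For every real almost periodic function $a$, the matrix
\[
A(t)=\begin{pmatrix}0&1\\0&a(t)\end{pmatrix}
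\]
has the Favard property. It violates Favard's condition when
\begin{equation}\label{a}
a(t)=-\sum_{k\ge1}k^{-2}\sin(t/k^2).
\end{equation}
\end{prop}

\begin{proof}
Let $(x_1,x_2)$ be an almost null solution of a hull equation. The function $\dot x_1=x_2$ solves a scalar linear equation, so it does not change sign and $x_1$ is monotone. A monotone almost null function tends to zero at both ends, so it vanishes. Thus $x_1=x_2=0$, and Theorem A applies.

Now let $a$ be given by \eqref{a}. Since $1-\cos s\ge s^2/3$ for $|s|\le1$, we have for $|t|\ge1$
\[
\int_0^ta=-\sum_k\big(1-\cos(t/k^2)\big)\le-\frac{t^2}3\sum_{k\ge\sqrt{|t|}}k^{-4}\le-\frac{\sqrt{|t|}}{72}.
\]
So $z(t)=\exp\int_0^ta$ is integrable and tends to zero as $|t|\to\infty$. The functions $(\int_{-\infty}^tz,\ z(t))$ and $(-\int_t^\infty z,\ z(t))$ are nontrivial bounded solutions. They tend to zero as $t\to-\infty$ and as $t\to+\infty$, respectively.
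\end{proof}

By Theorem A(iii), the same matrix with $B=0$ shows that the hypothesis of \cite[Theorem A]{LW} is not necessary either.

Call a solution of $\dot x=A(t)x$ \emph{separated} if $0<\inf|x|\le\sup|x|<\infty$. By taking limits of translates, we see that if one hull equation has a separated solution, then all of them do. We also recall a theorem of Sacker and Sell \cite{SS}: an almost periodic $A$ has an exponential dichotomy on $\R$ if and only if no equation \eqref{LH} has a nontrivial bounded solution.

\begin{cor}\label{ED}
Let $A$ be almost periodic.
\begin{itemize}
\item[{\rm (i)}] If $\dot x=A(t)x$ has no separated solution, then $A$ has the Favard property if and only if it has an exponential dichotomy.
\item[{\rm (ii)}] This equivalence holds for $A-\mu I$ for all real $\mu$, with at most $d$ exceptions.
\item[{\rm (iii)}] It holds on a residual subset of the Banach space of almost periodic matrices.
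\end{itemize}
\end{cor}

\begin{proof}
(i) If a bounded solution of a hull equation satisfies \eqref{WS}, then a limit of its translates is a separated solution of a hull equation. So under the hypothesis all bounded solutions are almost null, and weak separation says that they are all trivial. Apply Theorem A.

(ii) A separated solution for $A-\mu I$ gives a solution for $A$ whose norm is comparable to $\rme^{\mu t}$. Such solutions are linearly independent for distinct $\mu$.

(iii) The set of matrices having a solution with $1/k\le|x|\le k$ on $\R$ is closed. By the proof of (ii), it has empty interior.
\end{proof}

\begin{cor}\label{scalar}
A real almost periodic function $a$ has the Favard property if and only if its mean value is nonzero or $\int_0^ta$ is bounded. In particular, Favard's condition is necessary when $d=1$.
\end{cor}

\begin{proof}
If the primitive is bounded, then every nontrivial solution of every hull equation is separated. Otherwise Corollary \ref{ED}(i) applies, and a scalar equation has an exponential dichotomy exactly when the mean value is nonzero. Favard's condition holds in both of the cases listed.
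\end{proof}

\begin{rem}\label{nohom}
The Favard property can fail without any solution tending to zero. Let $\nu_k=2\pi/k!$ and $a(t)=\sum_k\nu_k\sin\nu_kt$. The mean value is zero. The primitive $\sum_k(1-\cos\nu_kt)$ is unbounded, because its terms are nonnegative and have mean one. So $a$ does not have the Favard property. On the other hand,
\[
\sup_s\Big|\int_s^{s+n!}a\Big|\le n!\sum_{k>n}\nu_k\to0 .
\]
Hence every solution of every hull equation satisfies $x(\pm n!)\to x(0)$, and the theorem of \cite{OT} does not apply.
\end{rem}

The construction also works when the forcing is restricted to one component.

\begin{cor}\label{schr}
Let $q$ be a real almost periodic function and $\mu\in\R$. The following statements are equivalent.
\begin{itemize}
\item[{\rm (i)}] For every almost periodic $h$, if $-\ddot y+q(t)y-\mu y=h(t)$ has a bounded solution, then it has an almost periodic solution.
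\item[{\rm (ii)}] Either $\mu$ is outside the spectrum of $-\rmd^2/\rmd t^2+q$ on $L^2(\R)$, or the homogeneous equation has a solution for which $y^2+\dot y^2$ is bounded and bounded away from zero.
\end{itemize}
\end{cor}

\begin{proof}
If a solution $y$ is bounded, or almost periodic, then so is $\dot y$. We may therefore work with the planar system for $(y,\dot y)$. By Johnson's theorem \cite{J86}, this system has an exponential dichotomy exactly when $\mu$ is outside the spectrum.

Suppose that there is a separated solution. Then each hull equation has one, say $z$. If $x$ solves the same equation and $\inf|x|=0$, then the constant Wronskian $\det(x,z)$ is zero. So $x$ is a multiple of $z$, and $x=0$. Thus (ii) implies Favard's condition, and hence (i).

If (ii) fails, then so does weak separation, by Corollary \ref{ED}(i) and Theorem A. By the proof of Theorem \ref{necA}, for some $c$ the system forced by $f_c$ has no almost periodic solution. In \eqref{vw} write $y_n=(z_n,\partial_sz_n)$, and replace $v_n$ and $w_n$ by
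\[
v_n+(0,\ \phi_n\chi_n'z_n)\qquad\text{and}\qquad\big(0,\ \phi_n(2\chi_n'\partial_sz_n+\chi_n''z_n)\big).
\]
The new $v_n$ solves the system forced by the new $w_n$. The added term and the new $w_n$ are continuous and of size $O(2^{-n})$. So the new $f_c$ is continuous with first component zero, and the new $u_c$ differs from the old one by a continuous function on $\Theta$. The solutions of the new system are therefore those of the old one plus a fixed almost periodic function. One of them is bounded and none is almost periodic, so (i) fails.
\end{proof}

A separated solution forces all other solutions of the Schr\"odinger equation to grow at most linearly. Hence statement (i) fails at every point of the spectrum at which the Lyapunov exponent is positive.

\section{Some discussions}

Theorem A involves weak separation of $A$, and Theorem B that of $(A,B)$. Neither condition implies the other. In both examples below, $a$ is the function \eqref{a}, whose mean value is zero.

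\begin{exa}\label{ex1}
Identify $\R^2$ with $\mathbb C$ and consider
\[
\rmd Y=(a(t)-\tfrac12)Y\,\rmd t+\rmi Y\,\rmd W_1 .
\]
The matrix $A=(a-\frac12)I$ has an exponential dichotomy, so it is weakly separated. Let $\alpha$ be uniform on $[0,2\pi]$ and independent of $W$, and put
\[
Y(t)=\exp\Big(\int_0^ta+\rmi(W_1(t)+\alpha)\Big).
\]
For each $s$, the angle $W_1(s)+\alpha$ modulo $2\pi$ is independent of $W$. It follows that $Y$ is a weak solution. Since $|Y(t)|=\exp\int_0^t a\to0$ as $|t|\to\infty$, the pair $(A,B)$ is not weakly separated. So for this pair an $L^2$-bounded solution yields one that is almost periodic in distribution for every deterministic almost periodic forcing, but not for every $\vartheta$-almost periodic forcing. In particular, Theorem B would be false if its statements were restricted to deterministic forcing.
\end{exa}

\begin{exa}\label{ex2}
Consider the scalar equation $\rmd Y=a(t)Y\,\rmd t+Y\,\rmd W_1$. The function $a$ is not weakly separated. For every hull equation,
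\[
E\,Y(t)^2=E\,Y(0)^2\exp\Big(t+2\int_0^t\tilde a\Big).
\]
So there is no nontrivial $L^2$-bounded solution, and the pair $(a,1)$ is weakly separated.
\end{exa}

Two questions are not settled here. The first concerns a fixed pair $(A,B)$ with $B\ne0$ when only deterministic forcing is allowed. Each of our two conditions is then sufficient, and Examples \ref{ex1} and \ref{ex2} show that neither is necessary. We have no exact criterion for that problem. The second concerns regularity. The forcing terms of Section 4 are continuous on the hull, but we have no control of their modulus of continuity. For a quasi-periodic $A$ without weak separation, it remains to decide when a counterexample can be chosen smooth or analytic on the torus.

\end{document}
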